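\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\nn}{\nonumber}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\def\s{\sigma}
\def\e{\epsilon}
\def\k{\kappa}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}

\begin{document}

\title{Non-Gaussian Density Fluctuations and the Exit from the
Ekpyrotic Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ekpyrotic models with two canonical fields, in which entropy
perturbations become curvature perturbations during the final kinetic
phase, are thought to predict $f_{NL}\propto\sqrt{\e}$ and
$g_{NL}\propto\e$, where $\e\gg1$ is the fast-roll parameter. We trace
these scalings to a matching prescription in which the Hubble rate
jumps at the end of the ekpyrotic phase, and we replace it by a
solution of the field equations. For four classes of exit, $f_{NL}$
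has a finite limit as $\e\to\infty$, provided the conversion does not
degenerate at linear order. For an abrupt exit and an exponential
reflecting wall we obtain the curvature perturbation to all orders,
with $f_{NL}$ and $g_{NL}$ in closed form for every $\e$. In an example
with $\e=50$, the couplings previously associated with
$-60\lesssim f_{NL}\lesssim80$ give $-3.4\lesssim f_{NL}\lesssim7.2$,
inside the Planck bounds. At large $\e$ this solution is independent
of the ekpyrotic couplings and obeys $f_{NL}>-5/4$ and
$g_{NL}=-5f_{NL}-25/6$.
\end{abstract}

\maketitle

In ekpyrotic \cite{Khoury} and cyclic \cite{Cyclic} cosmologies, the
seeds of structure are laid down before the big bang, while the
universe contracts slowly with $\e\equiv3(1+w)/2\gg1$. The best studied
way of producing them is the entropic mechanism \cite{LMTS}. Two scalar
fields roll along a steep ridge, their relative fluctuation acquires a
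nearly scale-invariant spectrum, and a later bend in the trajectory
turns it into a curvature perturbation. A bend during the ekpyrotic
phase gives a local non-gaussianity $|f_{NL}|=\cO(\e)$
\cite{Koyama,Buchbinder}. Lehners and Steinhardt \cite{LS07} studied
instead a reflection during the subsequent kinetic phase. For cubic
couplings $|\k_3|\le5$ they found numerically
$-60\lesssim f_{NL}\lesssim80$ at $\e\sim50$, widening to
$-120\lesssim f_{NL}\lesssim160$ at $\e=200$.

In this paper we re-examine that prediction. In its most developed form
\cite{LS08,LRP,LS09,LS13} it reads
\bea
f_{NL}&\approx&\tfrac32\k_3\sqrt{\e}\pm5,\nn\\
g_{NL}&\approx&\left(\tfrac53\k_4+\tfrac54\k_3^2-40\right)\e,
\label{old}
\eea
where $\k_4$ is the quartic coupling (see \cite{Postolak} for a recent
account). Taken with the Planck measurement $f_{NL}=-0.9\pm5.1$
\cite{Planck}, these fits require a nearly symmetric ridge, and they
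have been used to predict $g_{NL}\lesssim-1700$ \cite{LS13}. The
established way of avoiding the $\sqrt{\e}$ term is to change the
model, by coupling the kinetic terms of the two fields
\cite{nonminimal}. However, the analytic derivation of the first fit
\cite{LS08}, which reproduces the numerical results of \cite{LS07},
does not follow the fields through the {\it exit}, the stage in which
the steep potential ceases to act. It joins the two phases in a way
that the Einstein equations do not allow.

We show here that the growth with $\e$ disappears, within the original
model, once the exit is solved for. For an abrupt exit, the $\k_3$ term
in $f_{NL}$ is reduced by a factor $\e/3$, so that it {\it decreases}
as the potential is made steeper. With an exponential reflecting wall
this case can be solved to all orders. We then show that $f_{NL}$ has a
finite large-$\e$ limit for three classes of smooth exit and for any
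wall, subject to stated non-degeneracy conditions. The tools are the
long-wavelength methods of \cite{SB,LMS} and the wall reflection law
familiar from cosmological billiards \cite{DHN}. A similar sensitivity
to the exit is known in non-attractor inflation \cite{Cai}. All results
below are analytic.

The model is that of \cite{LS07}: gravity with two canonical fields
$\phi_{1,2}$, in units $8\pi G=1$. On large scales each patch of space
evolves as a flat Friedmann-Robertson-Walker universe,
\bea
&&\ddot\phi_i+3H\dot\phi_i+V_{,i}=0,\qquad
3H^2=\tfrac12|\dot\phi|^2+V,\nn\\
&&\dot H=-\tfrac12|\dot\phi|^2=V-3H^2 .\label{frw}
\eea
The curvature perturbation is $\zeta=\delta\ln a$ on slices of uniform
density \cite{LMS}, and
\be
\zeta=\zeta_L+\tfrac35f_{NL}\zeta_L^2+\tfrac9{25}g_{NL}\zeta_L^3+\dots
\ee
with $\zeta_L$ gaussian. The sign of $f_{NL}$ is the same as in
\cite{LS07}. Until the exit is over, the background is a straight line
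heading towards a wall $V_R(\phi_2)$ at a glancing angle
$\theta\in(0,\pi/2)$; in the heterotic M-theory example
$\theta=30^\circ$. We use Cartesian field coordinates $\s$ and $s$
along $(\cos\theta,-\sin\theta)$ and $(\sin\theta,\cos\theta)$, so that
this line is $s=0$, and we write $\chi=\sqrt{\e}\,\s$,
$z=\sqrt{\e}\,s$. The ekpyrotic potential is \cite{LS13}
\bea
V_{ek}&=&-V_0\,e^{\sqrt2\chi}f(z),\nn\\
f(z)&=&1+\k_2z^2+\frac{\k_3}{3!}z^3+\frac{\k_4}{4!}z^4+\dots,
\eea
with constant $\e>3$ and $\k_2\approx1$. On the ridge, $H=1/(\e t)$ and
$\dot\s=\sqrt{2\e}\,|H|$. A constant factor in $V$ only rescales time,
so we may set $V_0=(\e-3)/\e^2$ and let the exit begin at $\chi=0$,
$t=-1$. After the exit the ekpyrotic potential is a constant
$V_\infty\le0$. As in earlier work, $V_R$ is taken to act only after
that.

It is easy to see why the exit matters. In \cite{LMTS,LS08}, the
entropy perturbation $\delta s\propto1/t$ and its derivative are
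matched at $t=t_{end}$ to a solution of
$\ddot{\delta s}+\dot{\delta s}/t=0$. This amounts to taking
$H=1/(\e t)$ just before $t_{end}$ and $H=1/(3t)$ just after, so $H$
jumps by a factor $\e/3$. By Eq.~(\ref{frw}), however, $H$ is
continuous for any bounded potential. If the potential is simply
switched off, the kinetic phase starts with
$\dot\s=\sqrt6/(\e|t_{end}|)$. The angle $\dot{\delta s}/\dot\s$
between neighboring trajectories is then $\e/3$ times larger than the
prescription implies. Multiplying both the linear and the quadratic
part of a perturbation by $\e/3$ divides its non-linearity parameter by
$\e/3$.

To make this precise, we first describe the conversion in a way that
does not refer to the ekpyrotic phase. Let $p_i=a^3\dot\phi_i$ and
$p^2=p_1^2+p_2^2$. Where the potential is constant, the $p_i$ are
conserved and $\rho=p^2/(2a^6)+V_\infty$, so that
$\zeta=\frac13\delta\ln p$. Consider a slice of uniform density at the
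end of the exit, denoted by a subscript $e$. The equations are
invariant under shifts of $\phi_1$ and rescalings of $a$. The factor by
which the wall changes $p$ in a given patch therefore depends only on
the glancing angle and on the value $y$ of $\phi_2$ on this slice. We
call this factor $e^{3C(\theta,y)}$, and we assume that $C$ is smooth
near the background values. If a patch leaves the exit with curvature
perturbation $\zeta_e$ and with its velocity tilted towards positive
$s$ by an angle $\psi$, then after the reflection
\be
\zeta=\zeta_e+C(\theta-\psi,\,y+\delta y)-C(\theta,y)
\label{master}
\ee
to all orders. The wall enters only through $C$.

For $V_R=V_*e^{-\lambda\phi_2}$ and negligible $V_\infty$, the function
$C$ can be found exactly. Put $\beta=\sqrt6/\lambda$ and
$E=-\sqrt6\,a^3H$, so that $E^2=p^2+2a^6V_R$. Eq.~(\ref{frw}) gives
\be
\dot p_1=0,\qquad\dot p_2=\lambda a^3V_R,\qquad
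\dot E=-\sqrt6\,a^3V_R .\label{wall}
\ee
In the time variable $\int dt/a^3$, the function $\ln(a^6V_R)$ has
first derivative $-\lambda(\beta E+p_2)$ and second derivative
$(6-\lambda^2)a^6V_R$. For $\beta<\sin\theta$, it follows that $a^6V_R$
rises and falls as a ${\rm sech}^2$, and the patch scatters once.
Because $E+\beta p_2$ is conserved, the outgoing (primed) values
satisfy $E'-E=-\beta(p_2'-p_2)$. Because $E^2-p_2^2=p_1^2$ at both
ends, they also satisfy $p_2'+p_2=-\beta(E'+E)$. Eliminating $p_2'$ and
using $p_2=-E\sin\theta$, we obtain
\be
C=\frac13\ln\frac{1+\beta^2-2\beta\sin\theta}{1-\beta^2},
\label{Cexp}
\ee
the Doppler factor of a receding mirror. We have dropped terms of order
$V_R/\rho$ on the initial slice, which fall exponentially with $y$.
With subscripts denoting derivatives,
\bea
&&C_\theta=-\frac k3,\qquad
C_{\theta\theta}=\frac{k\tan\theta-k^2}{3},\qquad C_y=0,\nn\\
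&&k\equiv\frac{2\beta\cos\theta}{1+\beta^2-2\beta\sin\theta}.
\label{kdef}
\eea
The number $k$ measures the efficiency of the conversion, and it
vanishes for a hard wall.

Other walls respond to $y$ as well. The last of Eqs.~(\ref{wall}) holds
for any $V_R$ and gives $C=\frac13\int(V_R/H)\,dt$. For the wall
$V_R=V_*/\phi_2^2$ used in \cite{LS07}, a rapid reflection with
incoming normal speed $w_0$ follows
$\phi_2^2=2V_*/w_0^2+w_0^2(t-t_R)^2$. To leading order in $|C|$ this
gives $C=-\pi\sqrt{V_*/18}\,/|H(t_R)|$, with
$|H(t_R)|\propto\exp(\sqrt{3/2}\,y/\sin\theta)$, so that both
$C_\theta$ and $C_y$ are non-zero.

Next we solve the ekpyrotic phase, without expanding in $1/\e$. Since
$V_{,\s}=\sqrt{2\e}\,V$, the quantity $a^3(\dot\s+\sqrt{2\e}H)$ is
conserved. The growing mode consists of the trajectories that approach
the ridge solution as $t\to-\infty$, and on these the constant
vanishes. Hence $\dot\s=-\sqrt{2\e}H$ in every patch. The adiabatic
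mode has a blue spectrum and is negligible on large scales
\cite{LMTS}, so $a\propto e^{-\s/\sqrt{2\e}}$ with the same coefficient
everywhere. Following the Hamilton-Jacobi method \cite{SB}, write
\be
H=-\frac1\e\,e^{\chi/\sqrt2+L(z)},\qquad L(0)=0 .\label{HJ}
\ee
The equations for $\dot H$ and $H^2$ become
\be
\dot s=2\sqrt{\e}\,|H|L_z,\qquad
e^{2L}\Big(1+\frac{2\e L_z^2}{\e-3}\Big)=f(z).\label{Leq}
\ee
Insert $L_z=\frac\nu2z(1+Az+Bz^2+\dots)$ into the logarithm of the
second equation. The orders $z^2$, $z^3$ and $z^4$ give
\bea
&&\nu+m=2\k_2,\qquad m\equiv\frac{\e\,\nu^2}{\e-3},\qquad
A=\frac{\k_3}{2\nu+6m},\nn\\
&&B=\frac{\k_4-12\k_2^2+3m^2-12mA^2}{6\nu+24m},\label{AB}
\eea
where $\nu$ is the positive root. Along a trajectory,
$dz/d\chi=\sqrt2L_z$. The linear solution is
$z_L\propto e^{\nu\chi/\sqrt2}$, or $(-t)^{-\nu}$ on the background,
which corresponds to a tilt $n_s-1=2\e(1-\nu)/(\e-1)$. The full
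solution obeys
\be
z_L\frac{dz}{dz_L}=\frac2\nu L_z,\label{linearize}
\ee
so that
\be
z=z_L+Az_L^2+\left(A^2+\tfrac12B\right)z_L^3+\dots\label{zL}
\ee
As usual \cite{Koyama}, $z_L$ may be taken to be gaussian:
non-linearities present at horizon crossing are suppressed, relative to
those in (\ref{zL}), by the subsequent growth of the mode.

These expressions reproduce the known results for the ekpyrotic phase.
By (\ref{HJ}), a slice of uniform density has $\delta\chi=-\sqrt2L$. On
it, $\zeta=L/\e$, and $z_L$ is multiplied by $e^{-\nu L}$. For $\k_2=1$
and $\e\to\infty$ we have $\nu=m=1$, and we recover
$\zeta=\delta s^2/4$ and $A=\k_3/8$ \cite{LS07}. The cubic coefficient
becomes $A^2+B/2-1/4=\k_4/60+\k_3^2/80-2/5$, as found in \cite{LRP}.

It remains to connect the two stages. We consider four kinds of exit.

(1) {\it Abrupt switch-off.} Let the potential rise to zero across a
thin layer at $\chi=0$. Both $\dot H$ and $\ddot s$ are bounded in the
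layer, so $a$, $H$, $s$ and $\dot s$ are continuous. Just beyond it,
$|\dot\phi|=\sqrt6|H|$, and $a$ is the same in all patches.
Eqs.~(\ref{HJ}) and (\ref{Leq}) then give
\be
\zeta_e=\tfrac13L(z),\qquad\sin\psi=\sqrt{2\e/3}\;L_z(z),
\label{snell}
\ee
with $z$ evaluated at $\chi=0$. For the exponential wall,
Eq.~(\ref{master}) becomes
\be
e^{3\zeta}=e^{L}\left\{1+k\left[\sin\psi
+\tan\theta\,(1-\cos\psi)\right]\right\}.\label{exact}
\ee
This holds to all orders, for every patch that crosses the layer and
reaches the wall. In terms of the gaussian variable
$X=\nu\sqrt{\e/6}\,z_L$, Eqs.~(\ref{linearize})--(\ref{snell}) give
\bea
\sin\psi&=&X+x_2X^2+x_3X^3+\dots,\nn\\
L&=&uX^2\left(1+\tfrac43x_2X+\dots\right),
\eea
where
\be
x_2=\frac{2\sqrt6A}{\nu\sqrt{\e}},\quad
x_3=\frac{9(2A^2+B)}{\nu^2\e},\quad u=\frac{3}{2\nu\e}.
\ee
Expanding the logarithm of (\ref{exact}), we find $\zeta_L=kX/3$ and
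\bea
f_{NL}&=&\frac52\Big(\frac{\tan\theta}{k}-1\Big)
+\frac{5x_2}{k}+\frac{5u}{k^2},\label{fNL}\\
\frac{g_{NL}}{25}&=&\frac13-\frac{\tan\theta+2x_2}{2k}
+\frac{x_3+x_2\tan\theta}{k^2}+\frac{4ux_2}{3k^3}.\qquad
\label{gNL}
\eea
Both formulae are exact in $\e$. The coupling $\k_3$ enters $f_{NL}$ as
$\k_3/\sqrt{\e}$, and $\k_4$ enters $g_{NL}$ as $\k_4/\e$. As
$\e\to\infty$ at fixed $X$, we have $L\to0$ and $\sin\psi\to X$, so
that (\ref{exact}) loses all dependence on the ekpyrotic potential. In
that limit
\bea
f_{NL}&=&\frac{5\sin\theta}{4\cos^2\theta}
\Big(\beta+\frac1\beta-2\sin\theta\Big)-\frac52\;>\;-\frac54,\nn\\
g_{NL}&=&-5f_{NL}-\frac{25}{6}.\label{universal}
\eea
The inequality follows from $\beta<\sin\theta$, which implies
$\beta+1/\beta>\sin\theta+1/\sin\theta$.

For smooth exits we work to second order. As long as the background is
straight, $\s$ and $H$ are unperturbed at first order, and
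\be
\ddot{\delta s}+3H\dot{\delta s}+V_{ss}\delta s
+\tfrac12V_{sss}\delta s^2=0,\qquad
\psi=\frac{\dot{\delta s}}{\dot\s}.\label{entropy}
\ee
Let $\xi$ be the linear part of $\delta s$. The momentum constraint
makes slices of uniform density orthogonal to the trajectories in field
space, so that $\delta\s=-\xi\psi/2$ on them \cite{SB,LV}. On these
slices $\dot\zeta=2H\delta V/\dot\s^2$ to the order needed
\cite{LS09}. With (\ref{entropy}) and the background equation for $\s$,
this gives
\be
\dot\zeta=\frac{H\xi}{\dot\s^2}\left(V_{ss}\xi-V_{,\s}\psi\right)
=\frac{|H|}{\dot\s}\,\xi\,\dot\psi .\label{zetadot}
\ee
At the end of the exit, split $\delta s=b_1+b_2$ and
$\psi=\psi_1+\psi_2$ into first and second order parts. Then
$\delta y=(b_1+b_2)\cos\theta+\frac12b_1\psi_1\sin\theta$, and
(\ref{master}) yields $f_{NL}=5\zeta^{(2)}/(3\zeta_L^2)$ with
\bea
\zeta_L&=&-C_\theta\psi_1+C_yb_1\cos\theta,\nn\\
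\zeta^{(2)}&=&\zeta_e-C_\theta\psi_2
+C_y\left(b_2\cos\theta+\tfrac12b_1\psi_1\sin\theta\right)\nn\\
&&+\tfrac12C_{\theta\theta}\psi_1^2-C_{\theta y}\psi_1b_1\cos\theta
+\tfrac12C_{yy}b_1^2\cos^2\theta.\qquad\label{second}
\eea

We take $\e\to\infty$ at fixed shape. This means that $V/V_0$ is a
fixed smooth function of $\chi$ and $z$, with the exit occupying
$0<\chi<\ell$; it extends to the exit the usual assumption that the
$\k_n$ are of order one. We also hold $\theta$, $y$ and
$V_R/\dot\s_e^2$ fixed. We shall say that {\it the tilt dominates} if
$b_1/\psi_1$, $b_2/\psi_1^2$ and $\zeta_e/\psi_1^2$ tend to zero while
$\psi_2/\psi_1^2$ tends to a finite number $c$. In that case, for any
wall with $C_\theta\ne0$,
\be
f_{NL}\to\frac56\,\frac{C_{\theta\theta}-2c\,C_\theta}{C_\theta^2}.
\label{tilt}
\ee
The background is conveniently described by $h=\e|H|$, $v=\dot\chi$ and
$U(\chi)=-\e V|_{s=0}$. With a prime now denoting $d/d\chi$,
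\be
v^2=2U+6h^2/\e,\qquad h'=v/2,\qquad h(0)=1.\label{bg}
\ee
Thus $h$ increases, and $h_e=h(\ell)$ is bounded independently of $\e$.

(2) {\it Smooth switch-off.} Let $V=F(\chi)V_{ek}$, where $F=1$ for
$\chi\le0$, $F>0$ for $\chi<\ell$ and $F=0$ for $\chi\ge\ell$. The
profile is otherwise arbitrary. Put $q=-V_{ss}\ge0$ and
$\cD=\partial_t^2+3H\partial_t-q$, and write
$\delta s=\xi+\k_3\sqrt{\e}\,Y/(4\k_2)$ with $\xi>0$. Then
(\ref{entropy}) implies
\be
\cD\xi=0,\qquad\cD Y=q\xi^2,\qquad\cD(\xi^2-Y)=2\dot\xi^2 .
\ee
Before the exit, $Y/\xi^2=(\nu+m)/(\nu+3m)$ lies between 0 and 1.
Because $H<0$ and $q\ge0$, a function $g$ with $\cD g\ge0$ that starts
with $g,\dot g>0$ has $\ddot g\ge0$ from then on. Applying this to
$\xi$, $Y$ and $\xi^2-Y$ gives
\be
\ddot\xi\ge0,\qquad0\le Y\le\xi^2,\qquad0\le\dot Y\le2\xi\dot\xi .
\ee
In particular $r\equiv\xi/\dot\xi$, which starts at $1/\nu$, obeys
$\dot r\le1$. Let $T$ be the duration of the exit and
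$\Delta=|H_e|(T+1/\nu)$. Since $\dot\s_e=\sqrt6|H_e|$, we conclude that
\bea
&&\frac{b_1}{\psi_1}\le\sqrt6\,\Delta,\qquad
\frac{|\psi_2|}{\psi_1^2}\le\sqrt{\frac32}\,
\frac{|\k_3|}{\k_2}\sqrt{\e}\,\Delta,\nn\\
&&\frac{|b_2|}{\psi_1^2}\le\frac{3|\k_3|}{2\k_2}\sqrt{\e}\,\Delta^2,
\qquad\frac{|\zeta_e|}{\psi_1^2}\le2h_e^2\Delta .\label{bounds}
\eea
For the last bound, write (\ref{zetadot}) as
$d\zeta=\frac12|H|r\,d(\psi^2)$ and integrate by parts. The product
$|H|r$ is constant before the exit. During the exit it is at most
$\Delta$, and its total variation is at most $3\Delta$, because $|H|$
increases and the variation of $r$ is at most $2T+1/\nu$. Finally
$\psi\le h_e\psi_1$ there, because $\dot\xi$ increases and
$\dot\s\ge\sqrt6/\e$.

The bounds (\ref{bounds}) hold at every $\e$. Moreover, by (\ref{bg})
and dominated convergence,
\be
\frac{T}{\sqrt{\e}}=\int_0^\ell\frac{d\chi}{\sqrt{6h^2+2\e U}}
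\;\to\;0 ,
\ee
and so $\sqrt{\e}\,\Delta=h_e(T+1/\nu)/\sqrt{\e}\to0$. The tilt
dominates, with $c=0$. The limit of $f_{NL}$ is therefore
$5C_{\theta\theta}/(6C_\theta^2)$, whatever the profile $F$ and
whatever the value of $\k_3$. For the exponential wall this is the
value in (\ref{universal}).

(3) {\it Levelling off.} Let $U>0$ throughout, with $V$ reaching a
plateau $V_\infty<0$. Now $v$ is bounded away from zero and $T$ stays
finite. Written for $z$, Eq.~(\ref{entropy}) has coefficients $3h/\e$,
$V_{ss}$ and $V_{sss}/\sqrt{\e}$. These, and the initial data
(\ref{zL}), are smooth in $1/\e$ at $1/\e=0$. Normalize $z_L=1$ at
$t=-1$. Then $\psi_{1,2}$ have finite limits and
$b_{1,2}=\cO(\e^{-1/2})$, while (\ref{zetadot}) gives
$\zeta_e=\cO(1/\e)$. So the tilt dominates, and (\ref{tilt}) holds with
a shape-dependent $c$, whenever the limit of $\psi_1$ is non-zero. This
is guaranteed, for instance, if $V_{ss}\le0$ throughout, since
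$\dot\xi$ then increases.

(4) {\it Separable potentials.} The potential
$V_1(\phi_1)+V_2(\phi_2)$ from which \cite{LS07} starts needs its own
treatment, because $V_{ss}$ changes sign and the leading tilt cancels.
A straight background requires \cite{LMTS}
\be
V=\cos^2\!\theta\,W(\s+s\tan\theta)+\sin^2\!\theta\,W(\s-s\cot\theta)
\ee
for some function $W$. On the ridge, $V_{ss}=W_{,\s\s}$ and
$V_{sss}=\mu W_{,\s\s\s}$, with $\mu=-2\cot2\theta=\k_3/(2\sqrt2)$. We
assume that $U$ either rises monotonically to a plateau, or passes
through a single maximum and returns to zero at $\chi=\ell$. We take
$\mu\ne0$; for $\mu=0$ the linear solution and $\zeta_e$ are unchanged
and $b_2=\psi_2=0$.

By (\ref{entropy}), the combination $\s+\mu\,\delta s$ obeys, to second
order, the same equation as $\s$, with the background $H(t)$. Describe
a solution of that equation by the time $t(\chi)$ and the energy
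$\cE(\chi)=\e(v^2/2-U)$. These satisfy $t'=1/v$ and $\cE'=3h(t)v$.
Using $\dot h=v^2/2$ on the background, their first and second order
perturbations obey
\bea
t_1'&=&-\frac{\cE_1}{\e v^3},\qquad
t_2'=-\frac{\cE_2}{\e v^3}+\frac{3\cE_1^2}{2\e^2v^5},\label{teq}\\
\cE_1'&=&\frac32v^3t_1+\frac{3h\cE_1}{\e v},\nn\\
\cE_2'&=&\frac32v^3(t_2+v't_1^2)+\frac{3h\cE_2}{\e v}
+\frac{3vt_1\cE_1}{2\e}-\frac{3h\cE_1^2}{2\e^2v^3}.\qquad
\label{Eeq}
\eea
Before the exit all four are powers of $-t$, and up to $\cO(1/\e)$ the
perturbation is a pure time shift: $t_1(0)\equiv-\mu\tau$ and
$t_2(0)=\cO(1/\e)$. We hold $\tau$ fixed.

The terms in $1/\e$ need care, because $v$ may become small. We always
have $v^2\ge6/\e$. By our assumption on $U$, the ratio
$v(\chi)/v(\tilde\chi)$ is bounded uniformly in $\e$ for
$0\le\tilde\chi\le\chi$. The same assumption and $vv'=U'+3hv/\e$ give
\be
\int_0^\ell|v'|\,d\chi=\cO(1),\qquad
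\int_0^\ell\frac{|v'|}{v^3}\,d\chi=\cO(\e).\label{var}
\ee
Take first $n=1$ and then $n=2$. Eq.~(\ref{teq}) bounds
$\e v^3|t_n-t_n(0)|$ by a constant times $1+\int_0^\chi|\cE_n|$.
Gronwall's inequality applied to (\ref{Eeq}) then shows that $\cE_n$ is
bounded. Hence $t_n=t_n(0)+\cO(1/\e v^3)$, and integrating (\ref{Eeq})
gives
\be
\cE_1=-\frac32\mu\tau\int_{-\infty}^{\chi}v^3d\chi,\qquad
\cE_2=\frac38\mu^2\tau^2v^4,\label{Esol}
\ee
up to $\cO(\e^{-1/2})$. We return to fixed time using
\bea
\delta\chi&=&-v(t_1+t_2)-\frac{t_1\cE_1}{\e v}+\frac12vv't_1^2,\nn\\
\delta\cE&=&\cE_1+\cE_2+(\cE'+\cE_1')\,\delta\chi
+\tfrac12\cE''\delta\chi^2 .\label{fixedt}
\eea
At the end of the exit, $\delta\chi=\mu\sqrt{\e}\,(b_1+b_2)$ and
$\delta\cE=\e v^2(\mu\psi+\mu^2\psi^2/2)$. Throughout the exit, the
linear tilt and Eq.~(\ref{zetadot}) read
\be
\mu\psi=\frac{\cE_1}{\e v^2}-v't_1,\qquad
d\zeta=-\frac{h\,t_1}{\mu\e}\,d\psi .\label{zsep}
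\ee

If the potential returns to zero, then $\e v_e^2=6h_e^2$.
Eq.~(\ref{fixedt}) gives $b_{1,2}=\cO(\e^{-1/2})$ and
$\delta\cE=\cE_1+\cO(\e^{-1/2})$. So $\psi_1$ has a non-zero limit and
$\psi_2\to-\mu\psi_1^2/2$. Also $ht_1$ and $(ht_1)'$ are
$\cO(\sqrt{\e})$, while $\int_0^\ell|\psi|\,d\chi=\cO(1)$ by
(\ref{var}). Integrating (\ref{zsep}) by parts therefore gives
$\zeta_e=\cO(\e^{-1/2})$. The tilt dominates, with $c=\cot2\theta$. For
the exponential wall, (\ref{tilt}) becomes
\be
f_{NL}\to\frac{5}{4\sin\theta}\Big(\beta+\frac1\beta\Big)-5,
\label{sepzero}
\ee
independently of the shape of the well.

If the potential levels off, $v$ is bounded below and the errors in
(\ref{Esol}) are $\cO(1/\e)$. On the plateau, to leading order,
$\delta\chi=\mu\tau v$ is linear in $\tau$. Thus $b_1=\tau\dot\s$, and
$b_2/b_1^2=\cO(\e^{-1/2})$: the large non-linearity
$\k_3\sqrt{\e}/8$ of the entropy perturbation has been undone by the
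exit. The linear part of $\delta\cE$ is $\cO(1)$, so
$\psi_1/b_1=\cO(\e^{-1/2})$. With $\cE''=3v^2/2$, the quadratic part is
$(\frac38-\frac32+\frac34)\mu^2\tau^2v^4$, so
$\psi_2=-\frac38\mu b_1^2$. Finally, (\ref{zsep}) and $h'=v/2$ give
$\zeta_e=(\tau^2/\e)\int h\,dv'=-b_1^2/4$. For any wall with
$C_y\ne0$, Eq.~(\ref{second}) yields
\be
f_{NL}\to\frac{5\,C_{yy}}{6\,C_y^2}
+\frac{5\,(3\mu C_\theta-2)}{24\,C_y^2\cos^2\theta},
\label{sepplateau}
\ee
which is again finite and independent of the exit profile.

To see the size of the effect, take $\theta=30^\circ$ and an
exponential wall with $\beta=1/5$, so that $k=5\sqrt3/21$. For an
abrupt exit with $\e=50$ and $\k_2=1$, Eqs.~(\ref{fNL}) and (\ref{gNL})
evaluate to
\bea
f_{NL}&=&1.90+1.06\,\k_3,\nn\\
g_{NL}&=&-17.2+3.4\,\k_3+0.67\,\k_3^2+0.91\,\k_4 .
\eea
The couplings $|\k_3|\le5$ considered in \cite{LS07} then correspond to
\be
-3.4\lesssim f_{NL}\lesssim+7.2,\label{result}
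\ee
all of which lies within the Planck $2\s$ interval. At $\e=200$ the
range {\it narrows} to $-1.4\lesssim f_{NL}\lesssim3.9$, and as
$\e\to\infty$ it shrinks to $f_{NL}=1$. A red tilt makes little
difference: $\k_2=1.06$ and $\e=50$ give $n_s=0.964$ and
$f_{NL}=1.87+0.95\,\k_3$. For the same wall, a separable potential that
returns to zero gives $f_{NL}\to8$.

This reduction does not come from our choice of wall. The discontinuous
matching corresponds to
$\psi=\sqrt{3/2}\,(\xi+\k_3\sqrt{\e}\,\xi^2/4)$ and $\zeta_e=\xi^2/4$,
with $\xi$ evaluated at $t_{end}$. Inserting these in (\ref{second}),
with the same wall, gives $f_{NL}=15.7+2.47\,\k_3\sqrt{\e}$. This has
the form of (\ref{old}), and at $\e=50$ it spans
$-72\lesssim f_{NL}\lesssim103$, close to the range of \cite{LS07}.

We close with some remarks on the scope of these results. The interval
(\ref{result}) refers to one wall and an abrupt exit, and we have
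computed the trispectrum only for abrupt exits. The statement common to
all four classes is that $f_{NL}$ approaches a constant as the
potential steepens. For smooth exits the corrections at $\e=50$ may be
appreciably larger than for abrupt ones, and for gradual reflections
off other walls the derivatives of $C$ must be found from the
homogeneous equations. The constant is typically large when the
relevant derivative, $C_\theta$ or $C_y$, is small, in agreement with
the finding of \cite{LS07} that rapid conversions are strongly
non-gaussian. Where that derivative vanishes our limits do not apply;
an exponential wall following a separable plateau is such a case. We
have not treated exits during which the background itself bends, and,
like the works cited, we assume that $\zeta$ passes unchanged through
the bounce.

Within this scope, the observational status of the entropic mechanism
changes. The Planck bound on $f_{NL}$ does not by itself require a
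nearly symmetric ridge, a moderate value of $\e$, or a non-minimal
kinetic coupling. Nor is a large negative $g_{NL}$ a necessary
prediction, so its absence would not rule the mechanism out. For steep
potentials, a measurement of local non-gaussianity constrains mainly
the way the ekpyrotic phase ends and the wall that converts the
perturbations.

\end{document}
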